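\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator*{\E}{\mathbf{E}}

\begin{document}

\title{A Splitting Lemma for Binary Matroids and the Geelen--Nelson Thresholds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Geelen and Nelson proposed a formula for the density above which every binary matroid $M$ avoiding a fixed matroid $N$ has bounded critical number. We prove that their formula gives the exact threshold if one may first delete $|M|^{o(1)}$ elements. This holds for every $N$ in the first two of their three classes, and for every $N$ in the third class that has no Fano minor. In particular it holds for all regular matroids. The main tool is a splitting lemma, proved by an iterated polynomial method, which turns degenerate copies of $N$ into true copies. We also obtain results that need no deletion. We determine the critical threshold of the matroids $N_{\ell,c,1}$, a problem left open by Luo, and we characterize the graphic matroids of critical threshold zero.
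\end{abstract}

\section{Introduction}

Throughout, a \emph{matroid} is a spanning subset $M$ of $\FF_2^n\setminus\{0\}$. Its \emph{rank} is $r(M)=n$ and its \emph{density} is $|M|/2^n$. The \emph{critical number} $\chi(M)$ is the least codimension of a subspace disjoint from $M$. We say that $M$ \emph{contains} $N$ if some injective linear map sends $N$ into $M$, and that $M$ is \emph{$N$-free} otherwise. The following examples will recur.
\begin{itemize}
\item The projective geometry $PG(c-1,2)=\FF_2^c\setminus\{0\}$. For $c=2$ and $c=3$ it is called the \emph{triangle} and the \emph{Fano matroid}.
\item The cycle matroid $M(G)$ of a graph $G$, formed by the vectors $e_u+e_v$ with $uv\in E(G)$. Such matroids are called \emph{graphic}.
\item The matroid $N_{\ell,c,k}$ of Luo \cite{Luo}. It consists of all vectors of $\FF_2^\ell$ outside a subspace of codimension $c-1$, and $k$ independent vectors inside that subspace.
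\end{itemize}

The \emph{critical threshold} $\theta(N)$ is the infimum of the $\alpha>0$ such that the $N$-free matroids of density at least $\alpha$ have bounded critical number. It was introduced by Geelen and Nelson \cite{GN} as the counterpart of the chromatic threshold of a graph. They sort matroids into three classes.

\begin{defn}\label{def:type}
Let $\chi(N)=c\ge2$. A \emph{witness} for $N$ is a subspace $W$ of codimension $c-1$ such that $N\cap W$ is linearly independent. We call $N$ \emph{near-independent} if it has a witness $W$ and a subspace $W^+\supset W$ of codimension $c-2$ such that every odd circuit in $N\cap W^+$ has at least four elements outside $W$. Put
\[
\theta_0(N)=\begin{cases}
1-2\cdot2^{-c}&\text{if $N$ has no witness,}\\
1-3\cdot2^{-c}&\text{if $N$ has a witness but is not near-independent,}\\
1-4\cdot2^{-c}&\text{if $N$ is near-independent.}
\end{cases}
\]
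\end{defn}

\begin{conj}[Geelen, Nelson \cite{GN}]\label{conj}
If $\chi(N)\ge2$, then $\theta(N)=\theta_0(N)$.
\end{conj}

Geelen and Nelson proved the lower bound. In their examples, a large critical number is caused by a tiny set of elements. It is therefore natural to ask what happens when tiny sets are discounted.

\begin{defn}
The \emph{essential critical threshold} $\theta^*(N)$ is the infimum of the $\alpha>0$ with the following property. For some constant $C$, every $N$-free matroid $M$ of density at least $\alpha$ can be given critical number at most $C$ by deleting $2^{o(r(M))}$ elements.
\end{defn}

Clearly $\theta^*(N)\le\theta(N)$. Our main result identifies $\theta^*$ with the conjectured value.

\begin{thm}\label{thm:main}
Let $\chi(N)\ge2$, and suppose that $N$ is not near-independent or that $N$ has no Fano minor. Then
\[\theta^*(N)=\theta_0(N).\]
More precisely, there is $\gamma=\gamma(N)>0$ with the following property. For every $\eps>0$ there is $C$ such that, if $M$ is $N$-free of rank $n\ge C$ and density at least $\theta_0(N)+\eps$, then some subspace $H$ of codimension at most $C$ satisfies
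\[|M\cap H|\le 2^{n^{1-\gamma}}.\]
In particular $\chi(M)\le n^{1-\gamma}+C+1$.
\end{thm}

The theorem covers $N_{\ell,c,k}$ for all values of the parameters, as well as all graphic and all regular matroids. In several cases we can avoid deletion altogether. An element $e\in N$ is \emph{critical} if $\chi(N\setminus\{e\})<\chi(N)$.

\begin{thm}\label{thm:crit}
Let $\chi(N)=c\ge2$.
\begin{enumerate}
\item[(a)] Suppose that $N$ has a critical element, and let $\eps>0$. Every $N$-free matroid $M$ of density at least $1-3\cdot2^{-c}+\eps$ and sufficiently large rank is $PG(c-1,2)$-free and has $\chi(M)\le c$. Consequently $\theta(N_{\ell,c,1})=1-3\cdot2^{-c}$ for all $\ell\ge c\ge2$.
\item[(b)] If $N$ has a witness $W$ with $|N\cap W|=k$, then $\theta(N)\le1-2^{1-c}(1+2^{-k})$. Consequently $\theta(N)=1-2^{1-c}$ if and only if $N$ has no witness.
\end{enumerate}
\end{thm}

\begin{thm}\label{thm:graphic}
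A graph $G$ has $\theta(M(G))=0$ if and only if its vertices can be divided into two parts, each inducing a forest, so that every odd cycle has at least four edges between the parts.
\end{thm}

Luo \cite{Luo} found $\theta(N_{\ell,2,1})$ and outlined an approach to $N_{\ell,c,1}$ through higher-order Fourier analysis. Theorem~\ref{thm:crit}(a) completes that case by a different route. Theorem~\ref{thm:graphic} confirms the criterion for threshold zero in Conjecture~\ref{conj} for all graphic matroids. We do not claim that Conjecture~\ref{conj} holds in general without deletion. For a near-independent $N$ with a Fano minor, our arguments give only $1-4\cdot2^{-c}\le\theta^*(N)\le1-3\cdot2^{-c}$.

The proof of Theorem~\ref{thm:main} has two steps. Let $W$ be a witness and let $I=N\cap W$. First we find a subspace $H$ of bounded codimension such that, for each $h\in H$, many linear maps send $N\setminus I$ into $M$ and send \emph{every} element of $I$ to $h$. Then we separate the images of the elements of $I$. The Splitting Lemma (Theorem~\ref{thm:split}) shows that this is possible once $M\cap H$ has $2^{n^{1-\gamma}}$ elements. A set of that size is too sparse for a regularity lemma to detect, so we use polynomials over $\FF_2$ instead.

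Section~\ref{sec:back} reviews earlier work, and Section~\ref{sec:split} proves the Splitting Lemma. Section~\ref{sec:basic} proves Theorems~\ref{thm:crit} and~\ref{thm:graphic}, and Section~\ref{sec:main} proves Theorem~\ref{thm:main}.

\section{Threshold Problems on Graphs and Matroids}\label{sec:back}

The chromatic threshold of a graph $G$ is the infimum of the $\alpha$ such that $G$-free graphs with $n$ vertices and minimum degree at least $\alpha n$ have bounded chromatic number. Allen, B\"ottcher, Griffiths, Kohayakawa and Morris \cite{ABGKM} determined it for every $G$. If $\chi(G)=r\ge3$, it is one of $\frac{r-3}{r-2}$, $\frac{2r-5}{2r-3}$ and $\frac{r-2}{r-1}$. Conjecture~\ref{conj} is modelled on their theorem.

For matroids the known general bounds are the following.

\begin{thm}[Geelen, Nelson \cite{GNES,GN}]\label{thm:GN}
An $N$-free matroid of rank $n$ has density at most $1-2^{1-\chi(N)}+o(1)$ as $n\to\infty$. If $\chi(N)\ge2$, then $\theta_0(N)\le\theta(N)\le1-2^{1-\chi(N)}$.
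\end{thm}

This settles the matroids with no witness, and shows that $\theta(N)=0$ when $\chi(N)=1$. Geelen and Nelson verified Conjecture~\ref{conj} for odd circuits \cite{GNodd,GN}, and Tidor did so for projective geometries.

\begin{thm}[Tidor \cite{Tidor}]\label{thm:tidor}
For $c\ge2$, a $PG(c-1,2)$-free matroid of density greater than $1-3\cdot2^{-c}$ has critical number at most $c$.
\end{thm}

Theorem~\ref{thm:crit}(a) extends this to all matroids with a critical element. It also extends a theorem of Liu, Luo, Nelson and Nomoto \cite{LLNN}, who found the largest $N$-free matroids for such $N$. We will need two structural results.

\begin{thm}[Campbell \cite{Campbell}]\label{thm:campbell}
Let $n\ge c\ge2$. If $M\subseteq\FF_2^n\setminus\{0\}$ is $PG(c-1,2)$-free and $|M|>(1-3\cdot2^{-c})2^n$, then $M\cap K$ is triangle-free for some subspace $K$ of codimension $c-2$.
\end{thm}

\begin{thm}[Davydov, Tombak \cite{DT}]\label{thm:DT}
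If $S$ is a maximal triangle-free subset of $\FF_2^m\setminus\{0\}$ and $|S|>2^{m-2}+1$, then $S+v=S$ for some $v\ne0$.
\end{thm}

The hypothesis on Fano minors is used only through the next statement. It is Seymour's max-flow min-cut theorem, applied to the dual matroid with unit capacities.

\begin{thm}[Seymour \cite{Seymour}]\label{thm:seymour}
Let $Q$ be a binary matroid with no Fano minor, and let $u$ be an element lying in some circuit. If the shortest circuit through $u$ has $g$ elements, then $Q$ has $g-1$ cocircuits through $u$, any two of which meet only in $u$.
\end{thm}

\section{Removal and Splitting}\label{sec:split}

From now on $V=\FF_2^n$ is the space spanned by $M$, and $\mu$ is the uniform probability measure on $V$. For a character $\xi:V\to\{\pm1\}$ we write $\widehat f(\xi)=\E_xf(x)\xi(x)$. Logarithms are to base $2$.

\subsection{Counting extensions}\label{sec:setup}

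Let $N$ span $U=\FF_2^r$, let $\chi(N)=c\ge2$, and let $W$ be a witness. Write $I=N\cap W=\{e_1,\dots,e_k\}$. Fix a decomposition $U=\langle I\rangle\oplus U_1$, put $d=\dim U_1$, and let $\pi:U\to U_1$ be the projection. The set
\[Q=\pi(N\setminus I)\]
is a matroid disjoint from $W$. It is the simplification of $N/I$.

Given $h_1,\dots,h_k\in V$, each linear map $\psi:U_1\to V$ has a unique linear extension $\varphi:U\to V$ with $\varphi(e_i)=h_i$ for all $i$. Let $\Psi(h_1,\dots,h_k)$ be the set of $\psi$ for which $\varphi(N\setminus I)\subseteq M$, and let $t(h_1,\dots,h_k)$ be its density among all linear maps $U_1\to V$.

\begin{lem}\label{lem:inj}
If $h_1,\dots,h_k\in M$ are linearly independent and $t(h_1,\dots,h_k)>2^{r-n}$, then $M$ contains $N$.
\end{lem}

\begin{proof}
Every extension $\varphi$ is injective on $\langle I\rangle$. For a random $\psi$, each vector outside $\langle I\rangle$ is sent to $0$ with probability $2^{-n}$. Hence some $\psi\in\Psi(h_1,\dots,h_k)$ has an injective extension.
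\end{proof}

We obtain lower bounds on $t$ from the following form of the removal lemma.

\begin{lem}\label{lem:removal}
Let $R$ be a matroid spanning $\FF_2^m$, and let $\rho:\FF_2^m\to\FF_2^j$ be linear with $0\notin\rho(R)$. For each $\delta>0$ there is $\beta>0$ such that, for every $n$ and all sets $A_v\subseteq V$ indexed by $v\in\FF_2^j\setminus\{0\}$, one of the following holds.
\begin{enumerate}
\item[(i)] A proportion at least $\beta$ of the linear maps $\psi:\FF_2^m\to V$ satisfy $\psi(u)\in A_{\rho(u)}$ for all $u\in R$.
\item[(ii)] There is $D\subseteq V$ with $\mu(D)\le\delta$ such that no linear map $\lambda:\FF_2^j\to V$ satisfies $\lambda(v)\in A_v\setminus D$ for all $v\ne0$.
\end{enumerate}
\end{lem}

\begin{proof}
Identify $V$ with the field of order $2^n$. The tuples $(\psi(u))_{u\in R}$ are the solutions of a fixed system of linear equations. Suppose that (i) fails for a sufficiently small $\beta$. By the removal lemma of Kr\'al', Serra and Vena \cite{KSV} and Shapira \cite{Shapira}, we can destroy all solutions in $\prod_uA_{\rho(u)}$ by removing at most $\delta2^n/|R|$ elements from each factor. Let $D$ be the union of the removed sets. If a map $\lambda$ as in (ii) existed, then $\psi=\lambda\rho$ would give a surviving solution.
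\end{proof}

\subsection{A polynomial supported on common differences}

\begin{defn}
Let $\Psi\subseteq V^d$. A vector $v\in V$ is a \emph{common difference} of $\Psi$ if there is $(x_1,\dots,x_d)\in\Psi$ such that, for every $1\le j\le d$, some member of $\Psi$ begins with $(x_1,\dots,x_{j-1},x_j+v)$.
\end{defn}

For $d=1$ the common differences form the sumset $\Psi+\Psi$. For $d=2$ the configuration is a \emph{skew corner}, and Pohoata and Zakharov \cite{PZ} proved an exponential bound for sets without skew corners over finite fields. We need to find a common difference in a prescribed sparse set. To this end we construct a low-degree polynomial supported on the common differences. The dimension count is in the spirit of Smolensky \cite{Smolensky} and of Croot, Lev and Pach \cite{CLP}. Green \cite{Green} also uses a low-degree polynomial supported on a set of differences.

\begin{lem}\label{lem:poly}
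For each $d\ge0$ there is $C_d$ with the following property. Let $n\ge2$ and $s\ge1$, and let $\Psi\subseteq V^d$ have density at least $2^{-s}$. Then there is a polynomial $P:V\to\FF_2$ of degree at most
\[C_d\,n\,(s/n)^{2^{-d}}\log n\]
such that $P(0)=1$ and every $v$ with $P(v)=1$ is a common difference of $\Psi$.
\end{lem}

\begin{proof}
We use induction on $d$. For $d=0$ take $P=1$. If $s\ge n$, take the indicator function of $\{0\}$, which has degree $n$. So let $d\ge1$ and $s<n$.

For $x\in V$ let $\Psi_x=\{y\in V^{d-1}:(x,y)\in\Psi\}$. Let $B$ be the set of $x$ for which $\Psi_x$ has density at least $2^{-s-1}$. Then $\mu(B)\ge2^{-s-1}$. For $x\in B$, the induction hypothesis gives a polynomial $P_x$ for $\Psi_x$, of degree at most
\[D=O_d\bigl(n(s/n)^{2^{1-d}}\log n\bigr).\]
Expand it in monomials as
\[P_x(v)=\sum_{|J|\le D}c_J(x)\,v^J,\qquad v^J=\prod_{i\in J}v_i.\]
The number $L$ of these monomials is at most $(n+1)^D$.

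Regard functions $B\to\FF_2$ as functions on $V$ that vanish outside $B$. Put $z=\sqrt{n(s+2+\log L)}$ and define two subspaces of $\FF_2^B$:
\begin{align*}
E_1&=\{f:\deg(fc_J)\le n/2+z\text{ for all }|J|\le D\},\\
E_2&=\{g:\deg g\le n/2+z\}.
\end{align*}
Each degree condition consists of $T$ linear equations, where $T$ is the number of multilinear monomials of degree greater than $n/2+z$. By Hoeffding's inequality,
\[(L+1)T\le2L\cdot2^ne^{-2z^2/n}<2^{n-s-1}\le|B|.\]
Thus $\dim E_1+\dim E_2>|B|$. The standard bilinear form on $\FF_2^B$ is nondegenerate, so there are $f\in E_1$ and $g\in E_2$ with $\sum_xf(x)g(x)=1$. Define
\[
P(v)=\sum_{x\in B}f(x)\,g(x+v)\,P_x(v)=\sum_{|J|\le D}v^J\sum_{x\in V}(fc_J)(x)\,g(x+v).
\]

Since every $P_x(0)=1$, we have $P(0)=1$. If $P(v)=1$, then for some $x\in B$ we have $x+v\in B$ and $P_x(v)=1$. So some member of $\Psi$ begins with $x+v$, and $v$ is a common difference of $\Psi_x$. Hence $v$ is a common difference of $\Psi$.

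Finally, $(fc_J)(x)g(x+v)$ has total degree at most $n+2z$ in $(x,v)$. A monomial that omits some variable $x_i$ sums to zero over $x\in V$. Each inner sum therefore has degree at most $2z$ in $v$, and
\[\deg P\le D+2z=O_d\bigl(n(s/n)^{2^{-d}}\log n\bigr).\qedhere\]
\end{proof}

\subsection{The Splitting Lemma}

\begin{thm}[Splitting Lemma]\label{thm:split}
In the setting of Section~\ref{sec:setup}, let $\gamma=2^{-2-k(d+1)}$ and let $n$ be sufficiently large in terms of $N$. Suppose that $X\subseteq M$ satisfies $|X|\ge2^{n^{1-\gamma}}$ and
\[t(h,\dots,h)\ge2^{-\sqrt n}\quad\text{for all }h\in X.\]
Then $M$ contains $N$.
\end{thm}

\begin{proof}
For $0\le i\le k$ put $\gamma_i=2^{-1-i(d+1)}$ and $s_i=n^{1-\gamma_i}$. Thus $s_0=\sqrt n$ and $s_k=o(n^{1-\gamma})$. We find, by induction on $i$, linearly independent $h_1,\dots,h_i\in X$ and a set $X_i\subseteq X$ such that
\begin{equation}\label{eq:inv}
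|X_i|\ge2^{-(s_1+\dots+s_i)}|X|,\qquad t(h_1,\dots,h_i,h,\dots,h)\ge2^{-s_i}\quad(h\in X_i).
\end{equation}
For $i=0$ take $X_0=X$. The case $i=k$ gives a copy of $N$ by Lemma~\ref{lem:inj}.

Suppose that \eqref{eq:inv} holds for some $i<k$. Let $D$ be the degree bound of Lemma~\ref{lem:poly} for $s=s_i+1$, and let $L$ be the dimension of the space of polynomial functions on $V$ of degree at most $D$. Then $\log L=O(n^{1-2\gamma_{i+1}}\log^2n)$, so
\begin{equation}\label{eq:small}
s_i+\log L=o(s_{i+1}).
\end{equation}
Let $Y=X_i\setminus\langle h_1,\dots,h_i\rangle$. For large $n$ we have $|Y|>L$ and $|Y|-1\ge|X_i|/2$. For $h,h'\in Y$ write
\[\Psi_{h,h'}=\Psi(h_1,\dots,h_i,h',h,\dots,h).\]
Call an ordered pair $(h,h')$ of distinct elements \emph{good} if $\Psi_{h,h'}$ has density at least $2^{-s_{i+1}}$.

We claim that every set $Y'\subseteq Y$ of size $L+1$ contains a good pair. Suppose that $Y'$ does not. For each $h\in Y'$, the set
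\[\Phi_h=\Psi_{h,h}\setminus\bigcup_{h'\in Y'\setminus\{h\}}\Psi_{h,h'}\]
has density at least $2^{-s_i}-L2^{-s_{i+1}}\ge2^{-s_i-1}$, by \eqref{eq:small}. Fix a basis of $U_1$ and identify a linear map $U_1\to V$ with the tuple of its values on this basis. Let $P_h$ be the polynomial given by Lemma~\ref{lem:poly} for $\Phi_h\subseteq V^d$.

Let $h'\in Y'\setminus\{h\}$ and $v=h+h'$. We show that $P_h(v)=0$. Otherwise $v$ is a common difference of $\Phi_h$. Let $\psi=(x_1,\dots,x_d)\in\Phi_h$ be as in the definition, and let $\varphi$ be its extension with values $h_1,\dots,h_i,h,\dots,h$ on $I$. Take any $e\in N\setminus I$, and let $j$ be the position of the last nonzero coordinate of $\pi(e)$. Some $\psi'\in\Phi_h$ begins with $(x_1,\dots,x_{j-1},x_j+v)$. Its extension, with the same values on $I$, sends $e$ to $\varphi(e)+v$. Hence
\[\varphi(e)\in M\quad\text{and}\quad\varphi(e)+v\in M\qquad\text{for all }e\in N\setminus I.\]
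Changing the image of $e_{i+1}$ from $h$ to $h'$ adds $0$ or $v$ to each $\varphi(e)$. So $\psi\in\Psi_{h,h'}$, which contradicts $\psi\in\Phi_h$.

The $L+1$ polynomials $y\mapsto P_h(h+y)$, for $h\in Y'$, therefore restrict on $Y'$ to the indicator functions of its points. They are linearly independent and have degree at most $D$. This contradicts the definition of $L$ and proves the claim.

By averaging over $Y'$, the good pairs make up a proportion at least $(L+1)^{-2}$ of the ordered pairs of distinct elements of $Y$. So for some $h_{i+1}\in Y$, the set $X_{i+1}=\{h:(h,h_{i+1})\text{ is good}\}$ satisfies
\[|X_{i+1}|\ge\frac{|Y|-1}{(L+1)^2}\ge2^{-s_{i+1}}|X_i|.\]
This gives \eqref{eq:inv} for $i+1$.
\end{proof}

\section{Thresholds Without Deletion}\label{sec:basic}

\subsection{Matroids with a witness}

The next proposition gives Theorem~\ref{thm:crit} directly. It also supplies the hypothesis of the Splitting Lemma.

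\begin{prop}\label{prop:three}
In the setting of Section~\ref{sec:setup}, let $j\ge1$ and $\eps>0$. There is $\beta>0$ such that the following holds for large $n$. If $M$ is $N$-free and
\[\mu(M)\ge1-2^{1-c}(1+2^{-j})+\eps,\]
then there are a subspace $K$ of codimension $c-2$, a triangle-free set $S\subseteq K\setminus\{0\}$, and a subspace $H\subseteq K$ with $\mu(H)\ge\eps/2$, such that:
\begin{enumerate}
\item[(i)] $t(h_1,\dots,h_k)\ge\beta$ whenever $h_1,\dots,h_k\in H$ span a subspace of dimension at most $j$;
\item[(ii)] $t(h,\dots,h)\ge\beta$ whenever $h\in K\setminus S$.
\end{enumerate}
\end{prop}

\begin{proof}
Since $\chi(N)=c$, some linear map $U\to\FF_2^c$ is nonzero on all of $N$. Every linear map sending $N$ into $M$ is non-injective, so such maps have proportion at most $2^{r-n}$. By Lemma~\ref{lem:removal} with every $A_v=M$, there is a $PG(c-1,2)$-free set $M_0\subseteq M$ with $\mu(M\setminus M_0)\le\eps/2$. Theorem~\ref{thm:campbell} gives a subspace $K$ of codimension $c-2$ with $M_0\cap K$ triangle-free.

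Extend $M_0\cap K$ to a maximal triangle-free set $S\subseteq K\setminus\{0\}$. Then $K\setminus S=S+S$ and $\mu(S)\le\mu(K)/2=2^{1-c}$. Put $T=M\cap S$ and $a=\mu(V\setminus(K\cup M))$. From $\mu(M)\le(1-2^{2-c}-a)+\mu(T)+\eps/2$ we obtain
\begin{equation}\label{eq:T}
\mu(T)\ge a+2^{1-c}(1-2^{-j})+\eps/2,\qquad\text{and so}\qquad a\le2^{1-c-j}-\eps/2.
\end{equation}
Let $H=\{h\in K:S+h=S\}$. The image of $S$ in $K/H$ is maximal triangle-free and is fixed by no nonzero translation. So $\mu(S)\le2^{-c}+\mu(H)$ by Theorem~\ref{thm:DT}. Since $\mu(T)\ge2^{-c}+\eps/2$, it follows that
\begin{equation}\label{eq:H}
\mu(H)-\mu(S\setminus T)\ge\eps/2.
\end{equation}
In particular $\mu(H)\ge\eps/2$.

Let $\Gamma$ be the span of the vectors in (i) or in (ii), so that $\Gamma\subseteq K$ and $|\Gamma|\le2^j$. Put $M'=\bigcap_{y\in\Gamma}(M+y)$. We claim that
\begin{equation}\label{eq:Mprime}
\mu(M'\cap K)\ge\eps/2,\qquad\mu(V\setminus(K\cup M'))\le2^{1-c}-\eps.
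\end{equation}
The second quantity is at most $2^ja$, so its bound follows from \eqref{eq:T}. For the first, suppose that $\Gamma\subseteq H$. Then $S$ is $\Gamma$-invariant, and \eqref{eq:T} gives
\[\mu(M'\cap K)\ge\mu(S)-2^j\mu(S\setminus T)=2^j\mu(T)-(2^j-1)\mu(S)\ge\eps.\]
Otherwise $\Gamma=\{0,h\}$ with $h\in K\setminus(S\cup H)$. Write $h=x+y$ with $x,y\in S$. Translation by $h$ interchanges the distinct cosets $x+H$ and $y+H$, both of which lie in $S$. So $\mu(M'\cap K)\ge\mu(H)-\mu(S\setminus T)$, and \eqref{eq:H} completes the proof of \eqref{eq:Mprime}.

Now let $D$ be any set with $\mu(D)\le\eps/4$, and put $M''=M'\setminus D$. Choose $x\in M''\cap K$ and let $B=M''\cap(M''+x)$. Then
\[\mu(V\setminus(K\cup B))\le2(2^{1-c}-3\eps/4)<\mu(K).\]
A uniformly random complement $Z$ of $K$ meets each nonzero coset of $K$ in one uniformly distributed point. The expected number of nonzero points of $Z$ outside $B$ is thus less than $1$. For some $Z$, then, every nonzero vector of the $(c-1)$-dimensional space $Z\oplus\langle x\rangle$ lies in $M''$.

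Apply Lemma~\ref{lem:removal} to $Q$ and the quotient map $U_1\to U/W\cong\FF_2^{c-1}$, with $\delta=\eps/4$ and every $A_v=M'$. We have just excluded its second alternative. So a proportion at least $\beta$ of the maps $\psi$ satisfy $\psi(Q)\subseteq M'$. Any extension of such a map that sends $I$ into $\Gamma$ sends $N\setminus I$ into $M'+\Gamma\subseteq M$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:crit}]
(a) A critical element gives a witness with $k=1$. Apply Proposition~\ref{prop:three} with $j=1$. By (ii) and Lemma~\ref{lem:inj}, $M$ has no element in $K\setminus S$. So $M\cap K$ is triangle-free. Every copy of $PG(c-1,2)$ in $V$ contains a triangle in $K$, so $M$ is $PG(c-1,2)$-free. Theorem~\ref{thm:tidor} gives $\chi(M)\le c$.

The matroid $N_{\ell,c,1}$ has a critical element. It contains $PG(c-1,2)$, so it has a triangle in every subspace of codimension $c-2$ and is not near-independent. The matching lower bound therefore follows from Theorem~\ref{thm:GN}.

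(b) Apply the proposition with $j=k$. By (i) and Lemma~\ref{lem:inj}, $M\cap H$ has rank less than $k$. Hence $\chi(M)\le\log(2/\eps)+k$ for large $n$. The last assertion follows from Theorem~\ref{thm:GN}.
\end{proof}

\subsection{Graphic matroids of threshold zero}

The graphs in Theorem~\ref{thm:graphic} include the odd cycles of length at least five, which were treated in \cite{GNodd}. They also include graphs of positive chromatic threshold. One example is the Cayley graph of $\FF_2^4$ generated by the standard basis and the all-ones vector, with its vertices divided by parity. This graph has chromatic number $4$.

\begin{proof}[Proof of Theorem~\ref{thm:graphic}]
Hyperplanes in the span of $M(G)$ correspond to cuts of $G$. So $G$ has a partition as in the theorem exactly when $G$ is bipartite or $M(G)$ is near-independent with critical number $2$. Necessity now follows from Theorem~\ref{thm:GN}.

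Conversely, let the two parts induce the trees $T_1,\dots,T_a$ and $T'_1,\dots,T'_b$. Color each tree properly with the elements of $\FF_2$. No odd cycle has exactly two edges between the parts. So for each $i,j$ there is $\sigma_{ij}\in\FF_2$ such that the colors of the ends of every edge between $T_i$ and $T'_j$ sum to $\sigma_{ij}$.

Fix $\alpha>0$. We choose $\eta$ small and $m$ large in terms of $\alpha$ and $G$. Let $\mu(M)\ge\alpha$, and let $\chi(M)$ be large in terms of all these parameters. We show that $M$ contains $M(G)$.

\emph{Step 1: choosing generators.} We choose linearly independent elements $h_1,\dots,h_m\in M$ in order, and write
\[g_{pq}(x)=1_M(x+h_p)1_M(x+h_q).\]
When choosing $h_s$ we require that
\begin{equation}\label{eq:seq}
\xi(h_s)=1\quad\text{whenever }|\widehat{g_{pq}}(\xi)|\ge\eta\text{ for some }p,q<s.
\end{equation}
By Parseval's identity, this involves at most $m^2\eta^{-2}$ characters. We also require $h_s$ to lie in a fixed complement of $\langle h_1,\dots,h_{s-1}\rangle$. Such an element exists when $\chi(M)>m^2\eta^{-2}+m$.

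\emph{Step 2: trees with one edge.} Let $\Omega=V\times\{1,\dots,m\}$. We regard $(x,p)\in\Omega$ as an edge whose end of color $0$ is $x$ and whose end of color $1$ is $x+h_p$. On $\Omega\times\Omega$ define
\[F_1((x,p),(y,q))=g_{pq}(x+y),\qquad F_0((x,p),(y,q))=g_{pq}(x+y+h_p).\]
Thus $F_\sigma=1$ exactly when each pair of ends with color sum $\sigma$, one from each edge, has its sum in $M$. We claim that all functions $f,f':\Omega\to[-1,1]$ satisfy
\begin{equation}\label{eq:cut}
\Bigl|\E_{\omega,\omega'}f(\omega)f'(\omega')(F_0-F_1)(\omega,\omega')\Bigr|\le\zeta:=2\sqrt{\eta^2+2/m}.
\end{equation}
Write $f_p=f(\cdot,p)$ and $f'_q=f'(\cdot,q)$. The expectation equals
\[\sum_\xi\E_{p,q}\widehat{f_p}(\xi)\widehat{f'_q}(\xi)\Delta_\xi(p,q),\qquad\Delta_\xi(p,q)=\widehat{g_{pq}}(\xi)(\xi(h_p)-1).\]
The function $g_{pq}$ is invariant under translation by $h_p+h_q$. So $\Delta_\xi(p,q)\ne0$ forces $\xi(h_p)=\xi(h_q)=-1$.

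Fix $\xi$, and consider the pairs $(p,q)$ with $|\widehat{g_{pq}}(\xi)|\ge\eta$. If there are any, let $s$ be the least value of $\max(p,q)$ among them. By \eqref{eq:seq}, $\Delta_\xi(p,q)=0$ whenever $\max(p,q)>s$. Hence at most $2m$ of these pairs have $\Delta_\xi(p,q)\ne0$, and $\E_{p,q}\Delta_\xi(p,q)^2\le\zeta^2$. The Cauchy--Schwarz inequality, first in $(p,q)$ and then in $\xi$, together with Parseval's identity, gives \eqref{eq:cut}.

We have $\E F_1=\E_x(\E_p1_M(x+h_p))^2\ge\alpha^2$. Use \eqref{eq:cut} to change one factor at a time, and then apply Jensen's inequality twice. For independent uniform $\omega_i,\omega'_j\in\Omega$ this gives
\begin{equation}\label{eq:edges}
\E\prod_{i,j}F_{\sigma_{ij}}(\omega_i,\omega'_j)\ge\E\prod_{i,j}F_1(\omega_i,\omega'_j)-ab\zeta\ge\alpha^{2ab}-ab\zeta\ge\tfrac12\alpha^{2ab}.
\end{equation}

\emph{Step 3: growing the trees.} A \emph{random placement} of a tree sends one vertex to a uniform point of $V$, and gives each edge an independent uniform difference from $\{h_1,\dots,h_m\}$. Let $A_0,A_1\subseteq V$, and suppose that a random edge of $\Omega$ has its ends of colors $0,1$ in $A_0,A_1$ with probability $\lambda$. Then a random placement of a colored tree with $e$ edges sends its color classes into $A_0,A_1$ with probability at least $\lambda^{\max(1,e)}$. For $e=0$ this is clear. For $e\ge1$ it is Sidorenko's inequality for trees \cite{Sidorenko}, applied to the bipartite graph on two copies of $V$ formed by these $\lambda m2^n$ edges.

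Call a placement of all the trees \emph{valid} if, for all $i,j$, any vertices of $T_i$ and $T'_j$ with color sum $\sigma_{ij}$ have images summing to an element of $M$. When all other trees are fixed, the conditions on one tree have the form just considered. Start from \eqref{eq:edges} and replace the single edges by the actual trees one at a time, using Jensen's inequality at each replacement. We find that independent random placements are valid with probability at least some $\kappa=\kappa(\alpha,G)>0$, which does not depend on $m$.

Two tree edges receive the same difference with probability at most $|E(G)|^2/m$, which we may take to be less than $\kappa/2$. Given distinct differences, the images of the vertices are linearly dependent with probability at most $2^{|V(G)|-n}$, as in Lemma~\ref{lem:inj}. Since $n\ge\chi(M)$ is large, some valid placement has independent images. It gives a copy of $M(G)$ in $M$.
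\end{proof}

\section{Applications to the Essential Critical Threshold}\label{sec:main}

\subsection{Near-independent matroids}

Below density $1-3\cdot2^{-c}$ Campbell's theorem no longer applies. In its place we use Fourier analysis and a weighted version of Luo's greedy proof of the Bose--Burton theorem \cite{Luo}.

\begin{prop}\label{prop:four}
Let $N$ be near-independent with no Fano minor, let $W\subset W^+$ be as in Definition~\ref{def:type}, and use the notation of Section~\ref{sec:setup}. For each $\eps>0$ there are $\beta>0$ and $C$ with the following property. If $\mu(M)\ge1-2^{2-c}+\eps$, then some subspace $H$ of codimension at most $C$ satisfies $t(h,\dots,h)\ge\beta$ for all $h\in H$.
\end{prop}

\begin{proof}
Let $\eta>0$ be a constant to be chosen. Let $H$ be the common kernel of the characters $\xi$ with $|\widehat{1_M}(\xi)|\ge\eta$. Its codimension is at most $\eta^{-2}$. Fix $h\in H$ and put $M_h=M\cap(M+h)$.

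Let $\kappa:U\to\FF_2$ be the linear map that is $1$ on $I$ and $0$ on $U_1$. The extension of $\psi$ that sends all of $I$ to $h$ is $e\mapsto\psi(\pi(e))+\kappa(e)h$. Let $Q^+=Q\cap W^+$. Suppose that distinct $e,e'\in N$ have the same image $u\in Q^+$. Together with a subset of $I$, they form a circuit in $N\cap W^+$ with exactly two elements outside $W$. That circuit is even, so $\kappa(e)=\kappa(e')$. Hence $\kappa$ has a constant value $\kappa_u$ on the elements of $N$ above $u$. Put
\[F_u(x)=\begin{cases}1_M(x+\kappa_uh)&\text{if }u\in Q^+,\\1_{M_h}(x)&\text{if }u\in Q\setminus Q^+.\end{cases}\]
Then $t(h,\dots,h)\ge\E_\psi\prod_{u\in Q}F_u(\psi(u))$.

Next we show that, for any functions $f_u:V\to[-1,1]$ and any $u_0\in Q$,
\begin{equation}\label{eq:vN}
\Bigl|\E_\psi\prod_{u\in Q}f_u(\psi(u))\Bigr|\le\max_\xi|\widehat{f_{u_0}}(\xi)|.
\end{equation}
There are linear functionals $\lambda_1,\lambda_2$ on $U_1$ such that $u_0$ is the only element of $Q$ on which both equal $1$. If $u_0$ lies in no circuit, this is clear. Otherwise it follows from Theorem~\ref{thm:seymour}, since $Q$ is a simple minor of $N$ and cocircuits are supports of functionals. Replace $\psi$ by $\psi+y\lambda_1+z\lambda_2$ with $y,z\in V$ uniform. For fixed $\psi$, the average has the form $\E_{y,z}f_{u_0}(x+y+z)a(y)b(z)$ with $|a|,|b|\le1$. Fourier expansion and Parseval's identity give \eqref{eq:vN}.

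Let $H_h$ be the intersection of $H$ with the kernels of the characters satisfying $|\widehat{1_{M_h}}(\xi)|\ge\eta$. Since $M_h+h=M_h$, we have $h\in H_h$. Let $w$ and $w_h$ be the averages of $1_M$ and $1_{M_h}$ over the cosets of $H_h$. Then $w(x+h)=w(x)$ and $w_h\ge2w-1$. Replacing $F_u$ by its coset average changes each Fourier coefficient by at most $\eta$. So \eqref{eq:vN} yields
\begin{equation}\label{eq:w}
t(h,\dots,h)\ge\E_\psi\prod_{u\in Q^+}w(\psi(u))\prod_{u\in Q\setminus Q^+}w_h(\psi(u))-|Q|\eta.
\end{equation}

Identify $U/W$ with $\FF_2^{c-1}$, and let $v_0$ be the nonzero vector of $W^+/W$. Put
\[A_{v_0}=\{x:w(x)\ge\eps/2\},\qquad A_v=\{x:w(x)\ge1/2+\eps/4\}\quad(v\ne0,v_0).\]
We exclude the second alternative of Lemma~\ref{lem:removal} for these sets, with $\delta=\eps/2$. Let $\mu(D)\le\eps/2$ and $w'=w1_{V\setminus D}$. Then $\E(1-w')\le2^{2-c}-\eps/2$. By averaging over each new point, choose $x_1,\dots,x_{c-1}\in V$ in turn so that
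\[\sum_{J\subseteq\{1,\dots,i-1\}}\Bigl(1-w'\Bigl(x_i+\sum_{j\in J}x_j\Bigr)\Bigr)\le2^{i-1}(2^{2-c}-\eps/2)\qquad(1\le i\le c-1).\]
The right side is at most $1-\eps/2$ for $i=c-1$, and at most $1/2-\eps/4$ for smaller $i$. Thus $w'\ge\eps/2$ at all $2^{c-1}-1$ nonempty subset sums of the $x_i$, and $w'\ge1/2+\eps/4$ at all but at most one of them. After a change of basis in $\FF_2^{c-1}$, the exceptional sum, if there is one, is indexed by $v_0$. This gives a linear map $\lambda$ with $\lambda(v)\in A_v\setminus D$ for every $v\ne0$.

Apply Lemma~\ref{lem:removal} to $Q$ and the quotient map $U_1\to U/W$. For a proportion at least $\beta'=\beta'(N,\eps)>0$ of the maps $\psi$, every factor in \eqref{eq:w} is at least $\eps/2$. The constant $\beta'$ does not depend on $\eta$. We may therefore take $\beta=\frac12\beta'(\eps/2)^{|Q|}$ and $\eta=\beta/|Q|$.
\end{proof}

\subsection{The lower bound}

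We modify the constructions of Geelen and Nelson \cite{GN} so that their sparse part has exponential size in every subspace of bounded codimension.

\begin{prop}\label{prop:lower}
Every matroid $N$ with $\chi(N)\ge2$ satisfies $\theta^*(N)\ge\theta_0(N)$.
\end{prop}

\begin{proof}
Let $r=r(N)$, $c=\chi(N)$ and $\theta_0(N)=1-i2^{-c}$. We may assume that $\theta_0(N)>0$. Fix a positive integer $C$. Let $s$ be large in terms of $r$ and $C$, and let $m$ be large in terms of $s$. Write $|y|$ for Hamming weight, and put
\[B=\{y\in\FF_2^s:|y|\ge s-C\},\qquad B'=\{y\in\FF_2^s:|y|<(s-rC)/2\}.\]
Each coset of a subspace of codimension at most $C$ in $\FF_2^s$ contains a vector of weight at most $C$. So every such subspace meets $B$.

Let $\beta=1/(2r+2)$. Form $X\subseteq B\times\FF_2^m$ by including each vector independently with probability $2^{-(1-\beta)m}$. For $3\le j\le r+1$, the expected number of $j$-subsets of $X$ with sum zero is at most $2^{sj-m+j\beta m}$, which tends to $0$. There are at most $2^{s+Cm}$ sets $\{y\}\times H'$ with $y\in B$ and $H'$ a subspace of codimension at most $C$ in $\FF_2^m$. By Chernoff's inequality, with high probability each of them contains at least $2^{\beta m-C-1}$ points of $X$. So we can fix $X$ with no circuit of size at most $r+1$, and with at least $2^{\beta m-C-1}$ points in every subspace of $\FF_2^{s+m}$ of codimension at most $C$.

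Let $K=\FF_2\times\FF_2^s\times\FF_2^m$ have codimension $c-2$ in a space $V$, and let $K_0$ be the hyperplane of $K$ with first coordinate $0$. Define
\[M=(V\setminus K)\cup(\{0\}\times X)\cup(\{1\}\times Y\times\FF_2^m),\]
where $Y=\FF_2^s$, $B'$ or $\varnothing$ according as $i=2$, $3$ or $4$. For large $s$ and $m$, the set $M$ spans $V$ and its density is arbitrarily close to $\theta_0(N)$. At least $2^{\beta m-C-1}$ elements must be deleted to bring its critical number down to $C$. It remains to check that $M$ is $N$-free.

Suppose that $N\subseteq M$, with span $U$, and put $W=U\cap K_0$ and $W^+=U\cap K$. The set $N\cap W$ lies in $\{0\}\times X$ and has rank at most $r$, so it is independent. Independent sets have critical number at most $1$. Since $\chi(N)=c$, the codimensions of $W$ and $W^+$ in $U$ must be exactly $c-1$ and $c-2$. Thus $W$ is a witness, which is a contradiction if $i=2$. If $i=4$, then $N\cap W^+=N\cap W$ is independent, which gives the contradiction $\chi(N)\le c-1$.

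Let $i=3$. An odd circuit in $N\cap W^+$ has a positive even number of elements outside $W$. If this number were two, then a sum of two vectors of $B'$ would equal a sum of an odd number, at most $r$, of vectors of $B$. The first sum has weight less than $s-rC$, and the second has weight at least $s-rC$. So the number is at least four, and $N$ is near-independent. This contradicts $i=3$.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:lower}, it suffices to prove the quantitative statement. Let $M$ be $N$-free, of large rank $n$ and density at least $\theta_0(N)+\eps$. If $N$ has no witness, then no such $M$ exists, by Theorem~\ref{thm:GN}.

Otherwise there are a subspace $H$ of bounded codimension and a constant $\beta>0$ such that $t(h,\dots,h)\ge\beta$ for all $h\in H$. This follows from Proposition~\ref{prop:three}(i) with $j=1$ if $N$ is not near-independent, and from Proposition~\ref{prop:four} if it is. For large $n$ we have $\beta\ge2^{-\sqrt n}$. The Splitting Lemma, applied to $X=M\cap H$, gives $|M\cap H|<2^{n^{1-\gamma}}$.

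Finally, the common kernel of $\lceil n^{1-\gamma}\rceil$ independent random functionals contains, in expectation, fewer than one point of $M\cap H$. This gives the bound on $\chi(M)$.
\end{proof}

The argument through Proposition~\ref{prop:three} applies to every $N$ with a witness. This gives the bound $\theta^*(N)\le1-3\cdot2^{-c}$ stated in the introduction for the remaining near-independent matroids.

\section{Future Steps}

The Splitting Lemma holds for every matroid with a witness. To determine $\theta^*(N)$ for all $N$, it would therefore be enough to remove the hypothesis on Fano minors from Proposition~\ref{prop:four}. That hypothesis is used only in \eqref{eq:vN}. Without it one is led to the polynomial factors of \cite{Luo}, and to the following question. If $A$ is an atom of a polynomial factor of bounded degree and complexity, must $A+A$ contain a subspace of bounded codimension?

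It would also be interesting to know how small the deleted set in Theorem~\ref{thm:main} can be made. In particular, do $r(M)^{O(1)}$ elements always suffice? This would give $\chi(M)=O(\log r(M))$ above the threshold $\theta_0(N)$.

\begin{thebibliography}{99}

\bibitem{ABGKM}
P.~Allen, J.~B\"ottcher, S.~Griffiths, Y.~Kohayakawa and R.~Morris.
The chromatic thresholds of graphs.
\emph{Adv. Math.} 235 (2013), 261--295.

\bibitem{Campbell}
R.~Campbell.
Dense $PG(n-1,2)$-free binary matroids.
arXiv:1605.06546.

\bibitem{CLP}
E.~Croot, V.~F. Lev and P.~P. Pach.
Progression-free sets in $\mathbb Z_4^n$ are exponentially small.
\emph{Ann. of Math.} 185 (2017), 331--337.

\bibitem{DT}
A.~A. Davydov and L.~M. Tombak.
Quasiperfect linear binary codes with distance 4 and complete caps in projective geometry.
\emph{Problems Inform. Transmission} 25 (1990), 265--275.

\bibitem{GNES}
J.~Geelen and P.~Nelson.
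An analogue of the Erd\H{o}s--Stone theorem for finite geometries.
\emph{Combinatorica} 35 (2015), 209--214.

\bibitem{GN}
J.~Geelen and P.~Nelson.
The critical number of dense triangle-free binary matroids.
\emph{J. Combin. Theory Ser. B} 116 (2016), 238--249.

\bibitem{GNodd}
J.~Geelen and P.~Nelson.
Odd circuits in dense binary matroids.
\emph{Combinatorica} 37 (2017), 41--47.

\bibitem{Green}
B.~Green.
S\'ark\"ozy's theorem in function fields.
\emph{Q. J. Math.} 68 (2017), 237--242.

\bibitem{KSV}
D.~Kr\'al', O.~Serra and L.~Vena.
A removal lemma for systems of linear equations over finite fields.
\emph{Israel J. Math.} 187 (2012), 193--207.

\bibitem{LLNN}
H.~Liu, S.~Luo, P.~Nelson and K.~Nomoto.
Stability and exact Tur\'an numbers for matroids.
arXiv:1710.03815.

\bibitem{Luo}
S.~Luo.
A counting lemma for binary matroids and applications to extremal problems.
arXiv:1610.09587.

\bibitem{PZ}
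C.~Pohoata and D.~Zakharov.
On skew corner-free sets.
Preprint, 2024.

\bibitem{Seymour}
P.~D. Seymour.
The matroids with the max-flow min-cut property.
\emph{J. Combin. Theory Ser. B} 23 (1977), 189--222.

\bibitem{Shapira}
A.~Shapira.
A proof of Green's conjecture regarding the removal properties of sets of linear equations.
\emph{J. Lond. Math. Soc.} 81 (2010), 355--373.

\bibitem{Sidorenko}
A.~Sidorenko.
A correlation inequality for bipartite graphs.
\emph{Graphs Combin.} 9 (1993), 201--204.

\bibitem{Smolensky}
R.~Smolensky.
Algebraic methods in the theory of lower bounds for Boolean circuit complexity.
In \emph{Proc. 19th ACM Symposium on Theory of Computing} (1987), 77--82.

\bibitem{Tidor}
J.~Tidor.
Dense binary $PG(t-1,2)$-free matroids have critical number $t-1$ or $t$.
\emph{J. Combin. Theory Ser. B} 124 (2017), 165--179.

\end{thebibliography}

\end{document}
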